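# Role of Domain Walls in the Modified Chaplygin Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scalar field model of the modified Chaplygin gas without assuming any symmetry. The radiation model $A=1/3$, $\alpha=1$ lies exactly at the threshold of domain wall formation. At this threshold and slightly beyond it, we prove that slowly varying data on any closed space give a future complete universe. At the threshold every comoving observer reaches a de Sitter state and the statefinder pair tends to $(1,0)$, while the field gradient on the walls decays by a universal $t^{-1/2}$ law. Beyond the threshold, arbitrarily small perturbations of the Chaplygin solution saturate into permanent walls, and the cosmic no-hair property fails for an open set of data.

## I. Introduction

Supernova data show that the cosmic expansion is speeding up [1]. The Chaplygin gas [2] was proposed as a single substance that first slows the expansion and later drives it. Its modified form [3] obeys

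$$p=A\rho-\frac{B}{\rho^{\alpha}},\qquad 0\le\alpha\le1. \tag{1}$$

Debnath, Banerjee and Chakraborty [4] showed that for $A=1/3$ the flat FRW solution runs from a radiation era to a de Sitter state of density $\rho_*=[B/(1+A)]^{1/(1+\alpha)}$. They reproduced this solution by a scalar field with the potential

$$V=\frac{\rho_*}{2}\Big[(1-A)\cosh^{\frac{2}{1+\alpha}}\kappa\phi+(1+A)\cosh^{-\frac{2\alpha}{1+\alpha}}\kappa\phi\Big],\qquad \kappa=\frac{1+\alpha}{2}\sqrt{3(1+A)}. \tag{2}$$

They also followed it to the $\Lambda$CDM point $(1,0)$ in the plane of the statefinder parameters [5],

$$r=1+\frac{3\dot H}{H^2}+\frac{\ddot H}{H^3},\qquad s=\frac{r-1}{3(q-\frac12)},\qquad q=-1-\frac{\dot H}{H^2}. \tag{3}$$

The field theory has many other solutions [6], and Uggla [7] classified the flat FRW ones. For $A<1$ and $(1+A)(1+\alpha)>2$, the potential is a double well and the Chaplygin solution ends on top of the barrier. An inhomogeneous perturbation can then send different regions into different wells.

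Ringström [8] proved future stability without symmetry near a nondegenerate positive minimum of a potential, but his theorem does not cover a maximum. Near a maximum one expects inflating domain walls [9]. Basu and Vilenkin [10] found stationary walls of a test field in de Sitter space only for $V''<-4H^2$. Bonjour, Charmousis and Gregory [11] studied stationary gravitating walls and computed the linear growth rate of the wall-forming mode. The amplitude of the Euclidean solutions which branch off at $V''=-4H^2$ is given in [12]. These works on walls concern symmetric configurations or linear perturbations. We know of no theorem on the nonlinear evolution at or beyond the threshold.

For the potential (2), the growth rate of [11] is $\lambda H_*$, where $H_*^2=\rho_*/3$ and

$$\lambda=\tfrac32(1+A)(1+\alpha)-4. \tag{4}$$

It vanishes for $A=1/3$, $\alpha=1$, the principal example of [4]. We treat $\lambda=0$ and small $\lambda>0$, where linear theory gives no decay.

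In section II we prove that the gradients are controlled for all time by a cubic amplitude equation. In section III we show that walls form and obey this equation, and we find the limits of the statefinder parameters.

The comparison with a homogeneous solution along each worldline follows the long wavelength picture of [13]. Combining equations along worldlines with a crude high order energy and interpolation is an idea from big bang stability [14]. The constraints are used in a similar way to close energy estimates in Gaussian coordinates in [15].

## II. Modified Chaplygin Gas in Inhomogeneous Model

We choose units with $8\pi G=1$ and $H_*=1$. Let $\Sigma$ be a closed connected three-manifold, and write the metric in Gaussian form,

$$ds^2=-dt^2+g(t),\qquad k=\tfrac12\partial_tg=Hg+\sigma,\qquad \operatorname{tr}\sigma=0.$$

An *observer* is a geodesic $x=\text{const}$. The symbols $\nabla$, $\Delta$, $Ric$, $R$ and all norms refer to $g(t)$. We write $D$ for the covariant derivative along observers, ${}^\circ$ for the trace-free part and $*$ for a sum of contractions. Put

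$$\Pi=\dot\phi,\qquad X=\nabla\phi,\qquad Y=\nabla\Pi,\qquad U=(\phi,\Pi,k).$$

The field equations and constraints are

$$Dk+3Hk=-Ric+X\otimes X+Vg,\qquad \dot\Pi+3H\Pi+V'=\Delta\phi, \tag{5}$$

$$6H^2=2V+\Pi^2+|\sigma|^2+|X|^2-R,\qquad 2\nabla H=\operatorname{div}\sigma-\Pi X. \tag{6}$$

They imply

$$3\dot H=V-3H^2-\Pi^2-|\sigma|^2,\qquad D\sigma+3H\sigma=-(Ric-X\otimes X)^\circ. \tag{7}$$

The variation formula for the Ricci tensor and the second constraint give

$$DRic_{ij}=-2HRic_{ij}-\Delta k_{ij}+3\nabla_i\nabla_jH+\nabla_i(\Pi X_j)+\nabla_j(\Pi X_i)+(\sigma*Ric)_{ij}. \tag{8}$$

For any tensor $F$ we have

$$D\nabla_iF=\nabla_iDF-k_i^{\,l}\nabla_lF+\nabla k*F, \tag{9}$$

where the last term is absent for scalars.

We call $(A,\alpha)$ a *critical pair* if $\lambda=0$ and $1/3\le A<1$. Near such a pair, $V$ is even and positive and tends to infinity with $|\phi|$. It has exactly three critical points. Two are nondegenerate minima $\pm\phi_m$, with

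$$\cosh^2\kappa\phi_m=\frac{\alpha(1+A)}{1-A},\qquad V(\phi_m)=3H_m^2<3.$$

The third is the maximum at $\phi=0$, where

$$V=3-\tfrac12\mu(\mu+3)\phi^2+\tfrac{\zeta}{24}\phi^4+\dots,\qquad \mu=1+\lambda.$$

Set $\beta=(32+3\zeta)/210$. Expanding (2) at a critical pair gives $\zeta=208\alpha-32$. Hence $\beta=8(39\alpha-4)/105$, which is positive because $\alpha>1/3$.

Let $y(t)$ solve

$$\dot y=\lambda y-\beta y^3,\qquad y(0)=\epsilon>0. \tag{10}$$

For $\lambda=0$ we have $y^2=(\epsilon^{-2}+2\beta t)^{-1}$. For $\lambda>0$, $y^2$ tends monotonically to $\lambda/\beta$. The three de Sitter states are $U_0=(0,0,g)$ and $U_\pm=(\pm\phi_m,0,H_mg)$.

**Theorem 1.** *Fix a critical pair and $H_1>0$. There are an integer $N_1$ and constants $\delta,C>0$ with the following property. Let $(A,\alpha)$ lie within $\delta$ of that pair, and let $0\le\lambda\le\delta$, $\epsilon\le\delta$ and $L\ge1/\delta$. Suppose that smooth data on $\Sigma$ satisfy (6), $0<H\le H_1$ and*

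$$|\nabla^jU|\le\epsilon L^{1-j}\quad(1\le j\le N_1),\qquad |\nabla^jRic|\le\epsilon L^{-1-j}\quad(0\le j\le N_1). \tag{11}$$

*Then:*

*(a) The solution exists for all $t\ge0$ and is future causally geodesically complete.*

*(b) $|\nabla U|+|Ric|\le Cy(t)$ everywhere.*

*(c) $\Sigma$ is a disjoint union of open sets $\Sigma_+,\Sigma_-$ and a closed set $\Sigma_0$. Along an observer of $\Sigma_i$, $\limsup_{t\to\infty}y^{-2}|U-U_i|\le C$.*

Neither the shear nor the range of $\phi$ has to be small. We prove the theorem in five steps.

### Step 1. Continuity argument

Let $\Psi=(\nabla U,\nabla X,Ric)$ and put

$$\gamma=H_m/20,\qquad M(t)=\Gamma^2y+L^{-1}e^{-\gamma t}.$$

We shall choose an integer $N\ge6$, then a large constant $\Gamma$, and finally $\delta$. We take $N_1=N+4$. Constants $C$ and symbols $O$ are independent of $\Gamma$, while $C_\Gamma$ and $O_\Gamma$ may depend on it. Since $y^2\le C\delta$, the quantities $C_\Gamma y$, $C_\Gamma M$ and $C_\Gamma\lambda$ are as small as we wish. The logarithmic derivatives of $y$ and $M$ are at most $\gamma$ in modulus.

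Since the gradients need not decay, we use a norm that does not grow with the volume. With $\Omega_x$ the unit ball of $g(t)$ about $x$, let

$$\|F\|^2=\sup_x\frac1{|\Omega_x|}\int_{\Omega_x}|F|^2.$$

When $|Ric|\le1$, volume doubling holds at bounded scales, and with universal constants

$$\sup|F|\le C\sum_{j=0}^2\|\nabla^jF\|,\qquad (\sup|\nabla F|)^2\le C\sup|F|\,\sup|\nabla^2F|. \tag{12}$$

The first inequality follows by Kato's inequality and Moser iteration from the local Sobolev inequality [16]. That result states that, under this curvature bound,

$$\Big(|\Omega|^{-1}\!\int f^6\Big)^{1/3}\le C|\Omega|^{-1}\!\int(|\nabla f|^2+f^2)$$

for $f$ supported in a unit ball $\Omega$. The second inequality is the one-dimensional Landau inequality, applied along geodesics in a parallel frame.

Assume that on an interval $[0,T_*)$ the solution exists, $H>0$, and

$$|\Psi|\le\Gamma y,\qquad \|\nabla^n\Psi\|\le\Gamma yM^n\quad(n=N,N+1,N+2). \tag{13}$$

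By (11), this holds for small times if $\Gamma$ is large. We shall recover (13) with a constant independent of $\Gamma$. From (12) and (13),

$$|\nabla^j\Psi|\le C\Gamma yM^j\qquad(0\le j\le N). \tag{14}$$

### Step 2. History of an observer

Let $u=(\phi,\Pi,\sigma)$, with $\sigma$ expressed in a parallel frame, and let $E=V+\frac12\Pi^2+\frac12|\sigma|^2$. By (5)–(7), $u$ solves the Bianchi I system

$$\dot\phi=\Pi,\qquad \dot\Pi=-\sqrt{3E}\,\Pi-V',\qquad D\sigma=-\sqrt{3E}\,\sigma \tag{15}$$

up to an error $O(|Ric|+|\nabla X|+|X|^2)=O(\Gamma y)$.

For the exact system, $\dot E=-\sqrt{3E}(\Pi^2+|\sigma|^2)$. By LaSalle's principle every orbit converges to the saddle $u=0$ or to one of the sinks $u_\pm=(\pm\phi_m,0,0)$. Surround the sinks by small trapping neighbourhoods $\mathcal B_\pm$.

At the saddle, $\xi=\Pi+(\mu+3)\phi$ grows at the rate $\mu$, and $v=(\Pi-\mu\phi,\sigma)$ decays at the rates $\mu+3$ and $3$. For a small fixed $b$, let

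$$\mathcal B=\{|\xi|\le b,\ |v|\le b/10\}.$$

An orbit can leave $\mathcal B$ only through a face $\xi=\pm b$. On that face $\pm\phi>0$ and

$$E-3=\tfrac12\big(\Pi^2-\mu(\mu+3)\phi^2+|\sigma|^2\big)+O(b^4)<0.$$

Since $E\ge3$ when $\phi=0$, such an orbit converges to $u_\pm$.

The initial values lie in a fixed compact set. By compactness and continuous dependence, the perturbed system therefore has the following properties when $\delta$ is small.

- Each observer enters $\mathcal B\cup\mathcal B_+\cup\mathcal B_-$ within a bounded time.
- An observer in $\mathcal B_\pm$ stays there.
- An observer who leaves $\mathcal B$ does so at $\xi=\pm b$, and enters $\mathcal B_\pm$ within a bounded time.

In particular, $U$ stays in a compact set independent of $\Gamma$. Equations (6) and (7) give

$$H\ge\tfrac9{10}H_m,\qquad |\sigma|\le Ce^{-2H_mt}+C_\Gamma y. \tag{16}$$

Now differentiate (8) $j$ times, using (9) and (14). Inductively for $j=0,1,2$,

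$$\partial_t|\nabla^jRic|\le\big(C|\sigma|-(j+2)H\big)|\nabla^jRic|+C_\Gamma yM^{j+1}.$$

With (11) and (16) this yields

$$|\nabla^jRic|\le C_\Gamma yM^{j+1}\qquad(j=0,1,2). \tag{17}$$

The error in (15) is therefore $O_\Gamma(yM)$.

Suppose that an observer stays in $\mathcal B$ during $[t_1,t_2]$, and put $h=H-1$. Integrate the equation for $v$ forward from $t_1$ and that for $\xi$ backward from $t_2$. The quadratic terms are absorbed because $b$ is small. Using (6) for $h$, we obtain

$$|u|+|h|\le Cd+C_\Gamma yM,\qquad d(t)=|u(t_1)|e^{-\gamma(t-t_1)}+be^{-\gamma(t_2-t)}. \tag{18}$$

If $t_2=\infty$, terms containing $t_2$ are omitted. Note that $\int d\,dt\le C$, however long the stay.

### Step 3. Highest derivatives

By (5), (8) and (9), $D\Psi$ consists of terms $\mathcal C(U)\Psi+\Psi*\Psi$, with $\mathcal C$ smooth, and of the principal terms

$$DY_i\doteq\nabla^l(\nabla_lX_i),\qquad D(\nabla_lX_i)\doteq\nabla_lY_i,$$

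$$D(\nabla_lk_{ij})\doteq-\nabla_lRic_{ij},\qquad DRic_{ij}\doteq-\nabla^l(\nabla_lk_{ij})+\nabla_i\nabla_j\operatorname{tr}k.$$

Apply $\nabla^n$ and contract with $\nabla^n\Psi$. Up to commutators, all principal terms except the last combine into a divergence.

Since $\operatorname{div}Ric=\frac12\nabla R$, the last term gives a divergence minus $\frac12\langle\nabla^{n+1}R,\nabla^{n+1}\operatorname{tr}k\rangle$. This loses no derivative, because (6) shows that $\nabla R$ has the form $\mathcal C(U)\Psi+\Psi*\Psi$.

Each use of (9) contributes a damping $-H$. Thus $e_n=|\nabla^n\Psi|^2$ satisfies

$$\partial_te_n\le\operatorname{div}J+(C_0-2nH+C_n|\sigma|)e_n+|\mathcal N_n|\,e_n^{1/2},\qquad |J|\le C_0e_n. \tag{19}$$

The constant $C_0$ is independent of $n$, since the $n$ derivative indices are merely carried along in the terms that it bounds.

The remainder $\mathcal N_n$ is a sum of products of at least two factors $\nabla^{a_i}\Psi$, with bounded coefficients, where $\sum a_i\le n$ and $\sum(a_i+1)\ge n+1$. For $N\le n\le N+2$, at most one factor has order above $N$. Hence (13), (14) and $\Gamma^2y\le M$ give

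$$\|\mathcal N_n\|\le C_n(\Gamma y/M)^2M^{n+1}\le C_nyM^n.$$

The metrics $g(t)$ are uniformly equivalent on each interval $[t_0,t_0+1]$. Multiply (19) by

$$\chi=\chi_0\big(\operatorname{dist}_{t_0}(x,\cdot)+C'(t-t_0)\big),$$

where $\chi_0$ is a nonincreasing cutoff. We can fix $C'$ and $\chi_0$, independently of $n$, so that $\partial_t\chi+C_0|\nabla\chi|\le0$ and $\chi=1$ on $\Omega_x$ during this interval. Integration, Gronwall's inequality and volume doubling give

$$\|\nabla^n\Psi(t)\|\le C_0'\exp\Big(-\tfrac n2H_m(t-t_0)+C_n\!\int_{t_0}^t\sup|\sigma|\Big)\|\nabla^n\Psi(t_0)\|+C_nyM^n,$$

with $C_0'$ independent of $n$.

Choose $N$ so that $C_0'e^{-nH_m/2+(n+1)\gamma}\le\frac14$ for all $n\ge N$. By (16), the ratio $\varrho=\|\nabla^n\Psi\|/(yM^n)$ then satisfies

$$\varrho(i+1)\le\tfrac12\exp(C_ne^{-2H_mi})\,\varrho(i)+C_n$$

at integer times. Since $\varrho(0)\le C$, we conclude that

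$$\|\nabla^n\Psi\|\le C_nyM^n\qquad(n=N,N+1,N+2). \tag{20}$$

### Step 4. The gradient on top of the barrier

Let $W=(X,Y,\nabla\sigma)$. By (6), $|\nabla U|\le C|W|$. We have exactly

$$DX=Y-kX,\qquad DY=-3HY-kY-V''X-3\Pi\nabla H+\nabla\Delta\phi. \tag{21}$$

Together with (7), (9) and (17), this gives

$$DW=\mathcal A(U)W+O_\Gamma(yM^2), \tag{22}$$

with $\mathcal A$ smooth. At $U_\pm$ all eigenvalues of $\mathcal A$ have real part below $-H_m$. At $U_0$ the matrix is diagonal in the variables

$$Z=\frac{Y+(\mu+3)X}{2\mu+3},\qquad S=(Y-\mu X,\ \nabla\sigma).$$

The eigenvalue is $\lambda$ for $Z$, and the eigenvalues for $S$ are $-(\mu+4)$ and $-4$. During a stay $[t_1,t_2]$ in $\mathcal B$, (18) therefore gives

$$DS=-\operatorname{diag}(\mu+4,4)\,S+O(d|W|)+O_\Gamma(yM^2). \tag{23}$$

For $Z$ we need the cubic terms. Put

$$\Theta_0=e^{-\gamma(t-t_1)}+e^{-\gamma(t_2-t)},\qquad \Theta=\Theta_0+\lambda+M^2.$$

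Write $F\simeq_jG$ when $|F-G|\le C_\Gamma yM^{j-1}\Theta$. By (18), $|u|+|h|\le C_\Gamma\Theta$.

We use the following rule for $j\le3$. Suppose that $F$ and $G$ are $O_\Gamma(yM^{j-1})$, and that

$$DF+aF\simeq_jG,\qquad DG\simeq_j0,$$

for a constant $a\ge1$. Then $F\simeq_jG/a$. To see this, integrate the equation for $F-G/a$. The weight $yM^{j-1}\Theta$ changes at a logarithmic rate of at most $5\gamma\le1/4$, and $\Theta_0$ covers the initial term. The rule also holds when $a$ is a constant diagonalizable matrix with eigenvalues at least 1.

Below, derivatives are always taken of the exact equations, and the discarded terms are then estimated by (14), (17) and (18).

*First order.* Equation (23) gives $S\simeq_10$. By (6) and (21),

$$Y\simeq_1X\simeq_1Z,\qquad \nabla k\simeq_10,\qquad DX\simeq_10.$$

*Second order.* Two derivatives of the shear equation (7) give $D\nabla^2\sigma+5\nabla^2\sigma\simeq_20$, so $\nabla^2\sigma\simeq_20$. One derivative of the second constraint (6) then gives

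$$\nabla^2H\simeq_2-\tfrac12X\otimes X. \tag{24}$$

Equation (8) now becomes $DRic+2Ric\simeq_2\frac12(|X|^2g+X\otimes X)$. Hence

$$Ric\simeq_2\tfrac14(|X|^2g+X\otimes X).$$

By (7), the tensor $\tilde\sigma=\sigma-\frac14(X\otimes X)^\circ$ satisfies $D\tilde\sigma+3H\tilde\sigma\simeq_20$. Also by (7), $\dot h+(2+h)h=O(|u|^2)$. Integrating both equations, and using (6) for $h(t_1)$, we find

$$\big|\sigma-\tfrac14(X\otimes X)^\circ\big|+|h|\le Cd+C_\Gamma yM\Theta. \tag{25}$$

*Third order.* Let $P=\nabla\Delta\phi$, $Q=\nabla\Delta\Pi$ and $X^3=|X|^2X$. For any scalar $\psi$,

$$\partial_t\Delta\psi=\Delta\dot\psi-2H\Delta\psi-2\langle\sigma,\nabla^2\psi\rangle+\langle\nabla H-2\operatorname{div}\sigma,\nabla\psi\rangle.$$

For $\psi=\phi$ or $\psi=\Pi$, the gradient of this identity and (24) give

$$D\nabla\Delta\psi\simeq_3\nabla\Delta\dot\psi-3\nabla\Delta\psi-\tfrac12X^3.$$

For the terms in the equation for $\dot\Pi$, we have $\nabla\Delta\Delta\phi\simeq_30$ and

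$$\nabla\Delta(H\Pi)\simeq_3Q+(\Delta H)Y+2(\nabla^2H)Y\simeq_3Q-\tfrac32X^3,$$

$$\nabla\Delta V'\simeq_3-4P+\zeta X^3.$$

The last relation uses $V'''=O(\phi)$. Therefore

$$DP\simeq_3-3P+Q-\tfrac12X^3,\qquad DQ\simeq_34P-6Q+(4-\zeta)X^3.$$

The matrix of this system has eigenvalues $-2$ and $-7$, so the rule applies. It gives

$$P\simeq_3\frac{1-\zeta}{14}X^3. \tag{26}$$

Finally, (21) yields the exact identity

$$(2\mu+3)(DZ-\lambda Z+\sigma Z)=P-h\big(4Y+(\mu+3)X\big)-\big(V''(\phi)-V''(0)\big)X-3\Pi\nabla H.$$

The last three terms are $O(d|W|)+O_\Gamma(yM^2\Theta)$. This follows respectively from (25), from $V''(\phi)-V''(0)=O(\phi^2)$, and from $\nabla H\simeq_10$. Up to the same error, (25) gives $\sigma Z=\frac16X^3$. Since $\frac16-\frac{1-\zeta}{70}=\beta$, we arrive at

$$DZ=\lambda Z-\beta|Z|^2Z+O(d|W|)+O_\Gamma(yM^2\Theta). \tag{27}$$

### Step 5. Completion of the proof

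Let $z=Z/y$. From (10) and (27),

$$Dz=\beta y^2(1-|z|^2)z+O(d|W|/y)+O_\Gamma\big(y^2(\lambda+y^2)+\iota\big), \tag{28}$$

where $\iota=y^2\Theta_0+L^{-2}e^{-2\gamma t}$ and $\int_{t_1}^{t_2}\iota\,dt\le C\delta$.

Put $\theta=\max(2,|z|,|S|/y)$. If $|z|\ge2$, the first term of (28) dominates the error $O_\Gamma(y^2(\lambda+y^2))$. If $|S|\ge2y$, the damping in (23) dominates the last term of that equation. Hence

$$\dot\theta\le Cd\,\theta+C_\Gamma\iota$$

almost everywhere. So $\theta\le C\theta(t_1)$ throughout the stay in $\mathcal B$, with $C$ independent of $\Gamma$ and of the length of the stay.

The initial interval and the passage from $\mathcal B$ to $\mathcal B_\pm$ have bounded length, so we apply Gronwall's inequality to (22) there. In $\mathcal B_\pm$, equation (22) is uniformly damped. Thus $|W|\le Cy$ along every observer.

By (14) and (17), also $|\nabla X|+|Ric|\le C_\Gamma yM\le y$. Together with (20), this improves (13) once $\Gamma$ is large. From now on $\Gamma$ is fixed and absorbed into $C$.

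Suppose that $T_*$ is finite. Integrate (19) over $\Sigma$ for $n>N+2$. By induction on $n$ and (12), all derivatives of $\Psi$ remain bounded. Hence $(g,U)$ converges smoothly as $t\to T_*$. The limit satisfies the constraints, and the local existence theorem for smooth Einstein–scalar data [17] extends the solution in Gaussian coordinates. The improved bounds persist a little beyond $T_*$. The solution therefore exists and obeys (13) for all time, which proves (b).

By (16), $k$ is positive definite after a finite time. Along a causal geodesic with affine parameter $\tau$,

$$\frac{d^2t}{d\tau^2}=-k\Big(\frac{dx}{d\tau},\frac{dx}{d\tau}\Big).$$

Thus $dt/d\tau$ is bounded. The slices are compact, so the geodesic is future complete. This proves (a).

Let $\Sigma_\pm$ be the open set of observers who enter the interior of $\mathcal B_\pm$. There (15) is damped and has error $O(yM)$. The remaining observers form $\Sigma_0$. They eventually stay in $\mathcal B$, where (18) applies. Since $M\le Cy$ at late times and every decaying exponential is $o(y^2)$, statement (c) follows. ∎

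For $\lambda=0$ we have $y\to0$. The Gauss–Codazzi equations then show that the spacetime curvature along every observer tends to that of a de Sitter space. In this sense the cosmic no-hair property [18] holds at the threshold.

## III. The Role of Domain Walls and Statefinder Parameters

The function $\mathcal W=\cosh^{1/(1+\alpha)}\kappa\phi$ satisfies $V=3\mathcal W^2-2\mathcal W'^2$. The solution of [4] has $g$ flat, $H=\mathcal W$ and $\Pi=-2\mathcal W'$. We start it at any value $\phi_0>0$, which for $A=1/3$ may lie deep in the radiation era. Its data are

$$\bar U=(\phi_0,\Pi_0,H_0g),\qquad \Pi_0=-2\mathcal W'(\phi_0),\qquad H_0=\mathcal W(\phi_0).$$

The departure from the Chaplygin trajectory is measured by $f=\Pi+2\mathcal W'(\phi)$.

**Theorem 2.** *Fix a critical pair, $\phi_0>0$ and $\nu>0$. There is $\delta'>0$ with the following property. Let $(A,\alpha)$ lie within $\delta'$ of that pair, and let $0\le\lambda\le\delta'$, $0<\eta\le\delta'$ and $L\ge1/\delta'$. Suppose that smooth data satisfy (6) and*

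$$|\nabla^j(U-\bar U)|\le\eta L^{-j},\qquad |\nabla^jRic|\le\eta L^{-j-2}\qquad(0\le j\le N_1).$$

*Suppose also that initially $f$ takes both signs and $|f|+L|\nabla f|\ge\nu\eta$ everywhere.*

*Then Theorem 1 applies with $\epsilon=\eta/L$, and $\Sigma_+$, $\Sigma_-$, $\Sigma_0$ are all nonempty. Along every observer of $\Sigma_0$,*

$$\lim_{t\to\infty}t\,|\nabla\phi|^2=\frac1{2\beta}\quad(\lambda=0),\qquad \limsup_{t\to\infty}\Big|\frac{\beta}{\lambda}|\nabla\phi|^2-1\Big|\le C\lambda\quad(\lambda>0). \tag{29}$$

With strict inequalities, the hypotheses are open conditions on the data. For an example, take the flat torus of period $2\pi L$ with

$$\phi=\phi_0,\qquad \Pi=\Pi_0+\eta_1\cos\frac{x_1}{L},\qquad k=\operatorname{diag}\Big(H_0+\frac{\Pi^2-\Pi_0^2}{4H_0},\,H_0,\,H_0\Big).$$

These data solve (6) exactly. They satisfy the hypotheses strictly with $\eta=C\eta_1$ and with $\nu$ independent of $\eta_1$ and $L$. For fixed $\lambda$ and $L$, the theorem therefore covers open sets of data arbitrarily close to the Chaplygin data.

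*Proof.* Equations (5) and (6) give the exact relation

$$\dot f=\omega f+\Delta\phi-\frac{\Pi\,(|\sigma|^2+|X|^2-R)}{2(H+\mathcal W)},\qquad \omega=2\mathcal W''-3\mathcal W-\frac{\Pi(\Pi-2\mathcal W')}{2(H+\mathcal W)}. \tag{30}$$

At $U_0$ we have $2\mathcal W''=\mu+3$ and $\omega=\mu$. In $\mathcal B$ it follows that $\omega\ge\frac12$ and

$$f=\xi+O(\phi^3),\qquad \nabla f=(2\mu+3)Z+O(\phi^2|X|).$$

Let $\bar u(t)$ denote the Chaplygin solution, which tends to zero exponentially. Choose a large time $T$, to be specified below, and then choose $\delta'$ small. On $[0,T]$, (15) gives $|u-\bar u|\le C_T\eta$. Every observer therefore lies in $\mathcal B$ at time $T$.

We first locate the observers who fall into a well. Since $y\le\epsilon e^{\lambda t}$, we have $yM\le C\eta L^{-2}e^{2\lambda t}$, and (7) gives $|\sigma|\le C\eta e^{2\lambda t}$. Until the observer leaves $\mathcal B$ after time $T$, we also have $\int_0^t\omega\ge t/2-C_T$. Integrating (30) gives

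$$\Big|f(t)\,e^{-\int_0^t\omega}-f(0)\Big|\le C_T\,\eta\,(\eta+L^{-2})\le\frac{\nu\eta}{4}.$$

If $|f(0)|\ge\nu\eta/2$, then $f$ keeps its sign and grows until the observer leaves $\mathcal B$. This observer belongs to $\Sigma_+$ or $\Sigma_-$ according to the sign of $f(0)$.

At the initial maximum and minimum of $f$ the gradient vanishes, so $|f(0)|\ge\nu\eta$ at both points. Hence $\Sigma_+$ and $\Sigma_-$ are nonempty. Since $\Sigma$ is connected, $\Sigma_0$ is nonempty too. Moreover, every observer of $\Sigma_0$ has $|\nabla f(0)|\ge\nu\epsilon/2$.

Now follow an observer of $\Sigma_0$. On $[0,T]$ the gradient of (30) gives

$$D\nabla f=(\bar\omega-\bar H)\nabla f+O_T\big(\epsilon(\eta+L^{-2})\big),$$

where the bars denote values on the Chaplygin solution. The function $\bar\omega-\bar H-\lambda=O(\bar\phi^2)$ is integrable. So

$$\exp\int_0^T(\bar\omega-\bar H)\,dt\ge c_0e^{\lambda T},$$

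with $c_0>0$ independent of $T$. For large $T$ and small $\delta'$, it follows that $|z(T)|\ge\nu'$. Here $\nu'\in(0,\frac12]$ can be taken independent of $T$.

Apply (28) with $t_1=T$ and $t_2=\infty$:

$$\frac{d|z|}{dt}=\beta y^2\big[(1-|z|^2)|z|+O(\lambda+y^2)\big]+O(d+\iota). \tag{31}$$

We have $\int_T^\infty(d+\iota)\,dt\le C(|u(T)|+\delta')$. Fix $T$ large and then $\delta'$ small, so that the last term of (31) has integral less than $\nu'/2$ in modulus. For small $\delta'$ the bracket is positive when $\nu'/2\le|z|\le\frac12$. Hence $|z|\ge\nu'/2$ for all $t\ge T$.

The variable $\tau=\int\beta y^2dt$ tends to infinity, and $(d+\iota)/y^2\to0$. Equation (31) becomes

$$\frac{d|z|}{d\tau}=(1-|z|^2)|z|+O(\lambda)+o(1).$$

Thus $\limsup\big||z|-1\big|\le C\lambda$. Finally, $|X-Z|\le Cy\Theta$ and $\limsup\Theta\le C\lambda$. The asymptotics of $y$ now give (29). ∎

The set $\Sigma_0$ is the wall, and it separates the two domains. The trace-free part of the spacetime Ricci tensor has invariant square $\frac34(|X|^2-\Pi^2)^2$. On the wall $\Pi=O(y^2)$ at late times.

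For $\lambda>0$, this invariant therefore stays near $\frac34(\lambda/\beta)^2$ along a complete timelike geodesic. The curvature never approaches that of de Sitter space, so the no-hair property fails. By (25) the shear also survives, with $|\sigma|=|X|^2/(2\sqrt6)$ to leading order.

We now assign to each observer the statefinder pair (3) of the local expansion rate $H$. From (7),

$$3\ddot H=-6H\dot H+V'\Pi-2\Pi\dot\Pi-2\langle\sigma,D\sigma\rangle.$$

Theorem 1(c) gives $\dot H,\ddot H=O(y^2)$ at late times. On $\Sigma_0$, (25) gives $h=O(y^4)$, while $u$, $\dot\Pi$ and $D\sigma$ are $O(y^2)$. Hence $\dot H,\ddot H=O(y^4)$ there. For all sufficiently late times along a given observer,

$$|r-1|+|s|\le Cy^2\ \text{ on }\Sigma_\pm,\qquad |r-1|+|s|\le Cy^4\ \text{ on }\Sigma_0. \tag{32}$$

For $\lambda=0$, every observer thus reaches the $\Lambda$CDM point. For $\lambda>0$, the statefinder of a wall observer comes within $O(\lambda^2)$ of that point, although the wall keeps a gradient energy and a shear of order $\lambda$.

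## IV. Discussions

We have determined the late-time behaviour of the model (2) at the wall threshold, and just beyond it, for data with no symmetry.

For $A=1/3$, $\alpha=1$, we have $\beta=8/3$. The approach to $(r,s)=(1,0)$ found in [4] persists for every observer, but the final density is $\rho_*$ only on $\Sigma_0$. In the domains it is $2\sqrt2\,\rho_*/3$. Restoring $H_*$, the walls of Theorem 2 obey

$$|\nabla\phi|^2\sim\frac{3H_*}{16\,t},$$

whatever the size and shape of the perturbation. For $\alpha=1$ and $A$ slightly above $1/3$, the walls are permanent, with $|\nabla\phi|^2\approx\frac38(3A-1)H_*^2$ at late times. The no-hair property therefore holds at $A=1/3$ and fails immediately above it.

The coefficient $\beta$ can be checked independently. For an even potential, equation (12) of Demetrian [12] gives $42(|V''(0)|-4)/(32+3\zeta)$, in our units, for the squared amplitude of the near-critical instanton. At leading order this is also the squared gradient at its equator. Since $|V''(0)|-4=5\lambda+\lambda^2$, it agrees with $\lambda/\beta$. That static amplitude was known. Theorem 2 shows that the Lorentzian evolution selects it from an open set of data.

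The proof of Theorem 1 uses only the even double well shape and the sign of $\beta$. It applies equally to any smooth family of positive, even, confining double wells with nondegenerate minima near $V''(0)=-4H_*^2$, provided that $3V''''(0)+32H_*^2>0$.

The results concern the scalar field model, which differs from the perfect fluid (1) away from the Chaplygin trajectory. The data must vary slowly, and we have not estimated the allowed range of $\lambda$. For $\lambda>0$ the wall gradient is determined up to a relative error $O(\lambda)$. Convergence to an exactly stationary wall, and the evolution for large $\lambda$, remain open.
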